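\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\X}{\mathcal X}
\newcommand{\Po}{\breve{\mathcal P}_{\lambda\kappa}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\dl}{\mathrm d}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\cum}{cum}
\DeclareMathOperator{\MGI}{MGI}
\DeclareMathOperator{\diam}{diam}

\title{The exact range of Cram\'er's theorem for stabilizing functionals in geometric probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
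We determine how far into the tails a sum of stabilizing scores over a Poisson process of intensity $\la$ obeys Cram\'er's theorem. Suppose that the $k$-th moments of the score and of its radius of stabilization grow like $(k!)^\alpha$ and $(k!)^\beta$. We prove the Cram\'er--Petrov expansion, with the classical error term, up to $c(\theta_\la\sqrt\la)^{1/(1+2\alpha)}$ standard deviations. Here $\theta_\la$ is an explicit power of $\log\la$, and it is the only place where $\beta$ and the dimension affect the order of the range. Examples show that the range is exact, including the logarithm. A sufficiently high finite moment of the radius already gives the exponent $1/(2+4\alpha)$ up to an arbitrarily small loss. Under a uniform tail bound on the radius, an integral test decides whether there is any loss. We deduce moderate deviation principles and treat random packing, nearest neighbors and sphere of influence graphs.
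\end{abstract}

\section{Introduction, main results}

\subsection{Introduction}

Many statistics in geometric probability are sums of scores attached to the points of a Poisson process, each score being determined by the points within a random distance, its radius of stabilization. Central limit theorems for such sums are proved in \cite{PY,BY,Pe}, and Berry--Esseen bounds of order $\la^{-1/2}$ in \cite{LSY,TY}. Moderate deviation principles on all scales were obtained in \cite{BESY} for particular models with bounded scores.

The general theorem on deviation probabilities is due to Eichelsbacher, Rai\v c and Schreiber \cite{ERS}. It compares the tails with Gaussian tails up to $\la^{1/(2+4\gamma)}$ standard deviations, with an error of order $(1+y^3)\la^{-1/(2+4\gamma)}$ at $y$ standard deviations. The parameter $\gamma\ge1$ grows with the tail of the score, the tail of the radius and the dimension. Those authors leave the optimal range open, and suggest that $\gamma=0$ should be possible when both the score and the radius are bounded.

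Here we find the optimal range under their hypotheses. Up to a logarithmic factor, which we identify, the right value of $\gamma$ is the moment growth exponent $\alpha$ of the score alone. In the whole range the error is the classical $(1+y^3)\la^{-1/2}$, and the Cram\'er series can be added to any order. For unbounded scores this gives the tail probability up to a factor $1+O((1+y)\la^{-1/2})$ throughout the range.

The following picture explains the answer. A score of size $H^\alpha$ has probability about $e^{-H}$, but many points can owe their large scores to the same event. Suppose that making $n$ points depend on one event has probability about $e^{-\theta n}$. Then a deviation $H^{1+\alpha}/\theta$ has probability $e^{-O(H)}$, and this competes with the Gaussian tail at $(\theta\sqrt\la)^{1/(1+2\alpha)}$ standard deviations. Our task is to find $\theta$ and to show that nothing else interferes.

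Cram\'er-type theorems for sums with deterministic dependency neighborhoods are available in \cite{He,LZ,FK,CZZ,LLL}. They can be applied after truncating the radius, but their errors then grow with the truncation level. Our proof follows a classical outline: approximation by a finitely dependent sum, Cram\'er's change of measure, and a Berry--Esseen bound for the tilted law. Jirak \cite{Ji} recently used this outline to obtain the classical error for weakly dependent sequences. We also use Dobrushin's inductive proof of the absence of zeros \cite{Do} and Janson's splitting into independent classes \cite{Ja}. That polynomial moments of a stopping radius can yield exponential bounds was shown, for Gaussian concentration of finitary codings, by Chazottes, Gallo and Takahashi \cite{CGT}. Our main new ingredient is a bound on exponential moments of the number of points with a large radius. It rests on a count of dyadic trees of the kind used in multiscale percolation arguments such as \cite{Ra}.

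\subsection{Terminology and notation}

We work in the setting of \cite{ERS}. Let $\kappa$ be a bounded probability density on $\R^d$ vanishing outside a measurable set $\Omega$, which may be unbounded. Let $\Po$ be a Poisson process of intensity $\la\kappa$ with independent, identically distributed marks. A marked point with location $v$ is written $\breve v$, and $\dl\breve v$ stands for Lebesgue measure times the law of the mark. The closed ball of radius $s$ around $v$ is $B_s(v)$, and $|A|$ is the cardinality of $A$.

A \emph{geometric functional} is a measurable function $g(\breve v,\X)$ of a finite marked configuration $\X$ and one of its points. If $\breve v\notin\X$, the point is first added to $\X$. We consider a family $(\xi_\la)_{\la\ge\la_0}$ of real geometric functionals, the \emph{scores}. The usual case is $\xi_\la(\breve v,\X)=\xi(\la^{1/d}\breve v,\la^{1/d}\X)$ for a fixed $\xi$, but we need neither this nor translation invariance. A $[0,\infty]$-valued functional $R_\la$ is a (rescaled) \emph{radius of stabilization} if, whenever $s=\la^{-1/d}R_\la(\breve v,\X)$ is finite,
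\[
 \xi_\la(\breve v,\mathcal Y)=\xi_\la(\breve v,\X\cap B_s(v))
\]
for every finite configuration $\mathcal Y$ on $\Omega$ that agrees with $\X$ on $B_s(v)$. Put
\[
 \mu_\la=\sum_{\breve v\in\Po}\xi_\la(\breve v,\Po)\,\delta_v,\qquad \bar\mu_\la=\mu_\la-\E\mu_\la,\qquad
 \sigma_\la^2[f]=\Var\langle f,\mu_\la\rangle ,
\]
where $f$ is bounded and measurable. We write $\Phi$ for the standard normal distribution function and $\cum_k$ for the $k$-th cumulant.

\medskip\noindent\textbf{Assumption $\MGI(\alpha)$} on a family $(g_\la)$, for $\alpha\ge0$. There is $A$ such that
\[
 \int\E|g_\la(\breve v,\Po)|^k\,\kappa(v)\,\dl\breve v\le A^k(k!)^\alpha\qquad\text{for all }k\in\N,\ \la\ge\la_0 .
\]

\subsection{Known results}

Under translation invariance and mild moment and stabilization conditions (see \cite{Pe}, and Assumptions CV in \cite{ERS}), there is a function $V\ge0$ such that for all bounded measurable $f$,
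\begin{equation}\label{var}
 \lim_{\la\to\infty}\frac{\sigma_\la^2[f]}{\la}=\sigma^2[f]:=\int f(v)^2\,V(\kappa(v))\,\kappa(v)\,\dl v .
\end{equation}

Now let $(\xi_\la)$ satisfy $\MGI(\alpha)$, let $(R_\la)$ satisfy $\MGI(\beta)$, and put $\gamma=1+\alpha+\beta d$. If the moment bound on $\xi_\la$ is uniform and persists when points are added, one may take $\gamma=\max\{\alpha,1\}+\beta d$ instead. The main theorem of \cite{ERS} states that, when $\liminf\sigma_\la^2[f]/\la>0$,
\begin{equation}\label{old1}
 \left|\log\frac{\P(\langle f,\bar\mu_\la\rangle\ge y\sigma_\la[f])}{1-\Phi(y)}\right|\le C\,\frac{1+y^3}{\la^{1/(2+4\gamma)}},\qquad 0\le y\le c\la^{1/(2+4\gamma)} ,
\end{equation}
and that, even for degenerate variance,
\begin{equation}\label{old2}
 \P(\langle f,\bar\mu_\la\rangle\ge x)\le\exp\Bigl(-c\min\Bigl\{\frac{x^2}{\sigma_\la^2[f]},\ \Bigl(\frac{x^3}{\la}\Bigr)^{1/(2+\gamma)},\ x^{1/(1+\gamma)}\Bigr\}\Bigr).
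\end{equation}
Both follow from a bound on cumulants. Fenzl \cite{Fe} points out a gap in the proof of that bound, indicates how to close it, and extends the method to non-Poisson input without lowering $\gamma$. We do not use the cumulant bound of \cite{ERS}.

\subsection{Estimates on deviation probabilities}

We allow any one of four assumptions on the radius, each with its own factor $\theta_\la$. The first two together are the hypothesis of \cite{ERS}.

\begin{description}
\item[(R1)] $(R_\la)$ satisfies $\MGI(\beta)$ with $\beta d<1$. Put $\theta_\la=\log\la$.
\item[(R2)] $(R_\la)$ satisfies $\MGI(\beta)$ with $\beta d\ge1$. Put $\theta_\la=(\log\la)^{1-\beta d}$.
\item[(R3)] $\P(R_\la(\breve v,\Po)>s)\le Ae^{-L(s)}$ for $s\ge2$, $\la\ge\la_0$ and $\kappa(v)\,\dl\breve v$-almost all $\breve v$, where $L$ is non-decreasing and $L(s)\ge q\log s$. Put
\[
 \theta_\la=\exp(-C_dI_\la),\qquad I_\la=\int_2^\la\frac{\dl s}{sL(s)},
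\]
where $C_d$ is a sufficiently large constant depending only on $d$.
\item[(R4)] $\int\P(R_\la(\breve v,\Po)>s)\,\kappa(v)\,\dl\breve v\le As^{-q}$ for $s\ge1$ and $\la\ge\la_0$. Put $\theta_\la=\la^{-\eps}$, where $\eps\in(0,1/4]$ is prescribed in advance.
\end{description}
These values of $\theta_\la$ are for $\alpha>0$. If $\alpha=0$, that is, for bounded scores, we put $\theta_\la=1$ in all four cases. Finally, let
\[
 \Delta_\la=\bigl(\theta_\la\sqrt\la\bigr)^{1/(1+2\alpha)} .
\]

Fix an integer $m\ge2$ and suppose that $\sigma_\la[f]>0$. Let $\gamma_k$ be the $k$-th cumulant of $\langle f,\mu_\la\rangle/\sigma_\la[f]$, and let $\mathcal K^*$ be the Legendre transform, near the origin, of $\mathcal K(z)=\sum_{k=2}^m\gamma_kz^k/k!$. The truncated \emph{Cram\'er series} $p_m$ is the Taylor polynomial of degree $m$ of $y^2/2-\mathcal K^*(y)$. Thus $p_2=0$, $p_3(y)=\gamma_3y^3/6$ and $p_4(y)=p_3(y)+(\gamma_4-3\gamma_3^2)y^4/24$.

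\begin{theo}\label{main}
Let $(\xi_\la)$ satisfy $\MGI(\alpha)$, let $m\ge2$, and let $f$ be bounded and measurable. Assume one of {\rm(R1)--(R4)}. In {\rm(R3)} and {\rm(R4)}, assume that $q$ is at least the number $q_0=q_0(d,\alpha,m,\eps)$ given in \eqref{q0}. Then there are $c,C,\la_1>0$ such that the following hold for $\la\ge\la_1$.
\begin{enumerate}
\item[$(1)$] If $\liminf\sigma_\la^2[f]/\la>0$, then for $0\le y\le c\Delta_\la$,
\begin{equation}\label{cramer}
 \left|\log\frac{\P(\pm\langle f,\bar\mu_\la\rangle\ge y\sigma_\la[f])}{1-\Phi(y)}-p_m(\pm y)\right|
 \le C\left(\frac{1+y}{\sqrt\la}+\frac{y^{m+1}}{\la^{(m-1)/2}}\right).
\end{equation}
\item[$(2)$] For all $x\ge0$, provided only that $\sigma_\la[f]>0$,
\begin{equation}\label{conc}
 \P(\pm\langle f,\bar\mu_\la\rangle\ge x)\le\exp\Bigl(-c\min\Bigl\{\frac{x^2}{\sigma_\la^2[f]},\ \Bigl(\frac{x^3}{\la}\Bigr)^{1/2},\ (\theta_\la x)^{1/(1+\alpha)}\Bigr\}\Bigr).
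\end{equation}
\end{enumerate}
The constants depend only on $d$, $m$, $\|\kappa\|_\infty$, $\|f\|_\infty$, the data in the assumptions and, in part $(1)$, a lower bound on $\sigma_\la^2[f]/\la$.
\end{theo}

\begin{rem}
For $m=2$, \eqref{cramer} is Cram\'er's bound $C(1+y^3)/\sqrt\la$. If $\alpha>0$ and $m>2+1/\alpha$, its right-hand side is $O((1+y)/\sqrt\la)=o(1)$ in the entire range. These are the errors known for independent summands \cite[Chapter VIII]{Pet}. They cannot be reduced, as the Poisson variable obtained from $\xi=f=1$ shows.
\end{rem}

\begin{rem}
Since $\gamma\ge\alpha+\beta d$, the theorem contains \eqref{old1}. It also contains \eqref{old2} for $x\ge\la^{1/3}$; for smaller $x$ both bounds are of constant order. For bounded scores it gives $\gamma=0$, as suggested in the last remark of \cite[Section 1.5]{ERS}, and it does so for unbounded radii.
\end{rem}

For $\alpha=0$ the range $c\sqrt\la$ is the largest possible. The next theorem shows that the range is also exact for $\alpha>0$.

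\begin{theo}\label{sharp}
Let $\alpha>0$, let $\kappa$ be uniform on $[0,1]^d$ and let $f=1$. In each case below there are scores satisfying $\MGI(\alpha)$, with $\sigma_\la^2[f]\asymp\la$, and a constant $C$ such that for every fixed $K\ge1$ and all large $\la$,
\begin{equation}\label{lower}
 \P\bigl(\langle f,\bar\mu_\la\rangle\ge K\Delta_\la\sigma_\la[f]\bigr)\ge\exp\bigl(-CK^{1/(1+\alpha)}\Delta_\la^2\bigr).
\end{equation}
\begin{enumerate}
\item[$(1)$] The radius satisfies $\MGI(\beta)$ for any given $\beta\ge0$, and $\theta_\la$ is as in {\rm(R1)} or {\rm(R2)}. The scores come from a fixed functional $\xi$, which is translation invariant if $\beta d\le1$. For $\beta d=1$, {\rm(R3)} holds as well, with $L(s)\asymp s^d$.
\item[$(2)$] The radius satisfies {\rm(R3)} for any given $L$ with $q\ge4d$ and $L(s)/(\log s)^2$ eventually non-increasing. Here $\la$ runs through the powers of $2^d$, and $\Delta_\la$ is formed from $\theta_\la=\exp(-c_0I_\la)$, where $c_0>0$ depends only on $\alpha$.
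\end{enumerate}
\end{theo}

At $y=K\Delta_\la$, \eqref{cramer} would give the probability $\exp(-(1+o(1))K^2\Delta_\la^2/2)$. For large $K$ it therefore fails, even on the logarithmic scale. The bound \eqref{lower} also matches the last term of \eqref{conc}.

\begin{rem}
Let $\alpha>0$ and let $L$ be as in part $(2)$, with $q\ge q_0$. By the two theorems, \eqref{cramer} holds up to $c\la^{1/(2+4\alpha)}$ for all families satisfying $\MGI(\alpha)$ and (R3) \emph{if and only if}
\[
 \int_2^\infty\frac{\dl s}{sL(s)}<\infty .
\]
So a uniform tail $\exp(-\log s\,(\log\log s)^2)$ is light enough, while $\exp(-\log s\,\log\log s)$ is not. A uniform polynomial tail costs a power of $\log\la$. We do not determine the best value of $C_d$, the best power of $\la$ in (R4), or the least admissible $q$.
\end{rem}

\subsection{Moderate deviation principles}

The moderate deviation principles of \cite{ERS} require $a_\la=o(\la^{1/(2+4\gamma)})$. They extend as follows, with the conventions $0/0=0$ and $u/0=\infty$ for $u>0$.

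\begin{theo}\label{mdp}
Assume the hypotheses of Theorem \ref{main} with $m=2$, and assume \eqref{var}. Let $a_\la\to\infty$ and $a_\la/\Delta_\la\to0$. Then, for each bounded measurable $f$, the variables $\langle f,\bar\mu_\la\rangle/(a_\la\sqrt\la)$ satisfy the large deviation principle with speed $a_\la^2$ and rate function $u^2/(2\sigma^2[f])$.

The measures $\bar\mu_\la/(a_\la\sqrt\la)$ satisfy it with the same speed in the topology generated by the bounded measurable test functions. The rate of a measure $g(v)V(\kappa(v))\kappa(v)\,\dl v$ is $\sigma^2[g]/2$, and all other measures have infinite rate.
\end{theo}

\section{Applications}

We revisit the models of \cite[Section 2]{ERS}, where stabilization, \eqref{var} and the positivity of $V$ are verified. We assume that $\kappa$ is almost everywhere continuous and that $f\kappa$ is not almost everywhere zero. In the last two models, $\Omega$ is bounded and convex and $\inf_\Omega\kappa>0$.

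\subsection{Random sequential packing and related models}

In sequential packing and in the birth--growth model, the score indicates whether a particle is accepted, and the radius has an exponential tail. Thus $\alpha=0$, and \eqref{cramer} holds for $y\le c\sqrt\la$. The range in \cite{ERS} is $\la^{1/(4d+6)}$. Theorem \ref{mdp} covers all moderate scales, also for the Johnson--Mehl model, which is excluded in \cite{BESY}.

\subsection{Nearest neighbors}

Let the score be the sum of the distances to the $k$ nearest neighbors. Then $\alpha=\beta=1/d$, so $\theta_\la=1$ and $\Delta_\la=\la^{d/(2d+4)}$, in place of $\la^{1/10}$. In every dimension, the ratio of the tail to the Gaussian tail tends to one for $y=o(\la^{1/6})$. The estimate \eqref{old1} gives this for $y=o(\la^{1/30})$.

\subsection{Sphere of influence graphs}

Let the score be half the degree, so that the total mass is the number of edges. The radius has tail $Ce^{-cs^d}$, and the degree is at most the number of points within that radius. A degree above $s$ therefore requires either a radius above $c's^{1/d}$ or more than $s$ points in a rescaled ball of radius $c's^{1/d}$. For small $c'$, both events have probability at most $Ce^{-cs}$. Hence $\alpha=1$, $\beta=1/d$ and $\Delta_\la=\la^{1/6}$, in place of $\la^{1/14}$.

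\section{Proofs of the results}

\subsection{Localization and truncation}

Throughout, $\la$ is large, and $c,C$ are positive constants that may change from line to line. Put
\begin{equation}\label{q0}
\begin{gathered}
 a=(d+2)\max\{\alpha,1\},\qquad \Gamma=\max\{5(2a+d),\,d/(2\eps)\},\\
 q_0=(2m+2)\bigl((4m+4)\Gamma+(2m+2)d+2a\bigr),
\end{gathered}
\end{equation}
with $\eps=1/4$ outside (R4). Under (R1) and (R2) we set $q=q_0$, and under (R1) we may assume $\beta>0$.

Dilate space by $\la^{1/d}$ and drop the accents on marked points. The Poisson process becomes a process $\eta$ whose intensity $\nu$ has total mass $\la$ and spatial density at most $\|\kappa\|_\infty$. Let $\zeta(v,\X)$ be the dilated score multiplied by $f$, so that
\[
 F:=\langle f,\mu_\la\rangle=\sum_{v\in\eta}\zeta(v,\eta).
\]
We write $\sigma^2=\Var F$ and $\bar X=X-\E X$.

The event $\{R_\la\le s\}$ need not be local, so we first replace the radius. Let $\eta'$ be an independent copy of $\eta$. For $v\in\eta$, let $\rho(v)$ be the least $s\in\N$ such that, for almost every $\eta'$,
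\[
 \zeta\bigl(v,(\eta\cap B_s(v))\cup(\eta'\setminus B_s(v))\bigr)=\zeta(v,\eta\cap B_s(v)).
\]
This is measurable by Fubini's theorem, and $\{\rho(v)\le s\}$ depends only on $\eta\cap B_s(v)$. For $s\in\N$, $R_\la\le s$ implies $\rho\le s$. By the Mecke formula and the independence of $\eta$ on disjoint sets, almost surely
\[
 \zeta(v,\eta)=\zeta(v):=\zeta(v,\eta\cap B_{\rho(v)}(v))\qquad\text{for all }v\in\eta .
\]
The Mecke formula and Markov's inequality give, for $s\in\N$,
\begin{align}
 \E|\{v\in\eta:|\zeta(v)|>s\}|&\le C\la\exp(-cs^{1/\alpha}),\label{tz}\\
 \E|\{v\in\eta:\rho(v)>s\}|&\le
 \begin{cases}C\la s^{-q}&\text{in all cases},\\ C\la\exp(-cs^{1/\beta})&\text{under (R1), (R2)}.\end{cases}\label{tr}
\end{align}
For $\alpha=0$, \eqref{tz} is replaced by $|\zeta(v)|\le C$.

Let $Q_i=i+[0,1)^d$ and $\eta_i=\eta\cap Q_i$ for $i\in\Z^d$. The $\eta_i$ are independent. Distances on $\Z^d$ are taken in the maximum norm. Call $v\in\eta_i$ \emph{$s$-good} if
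\[
 \rho(v)\le s,\qquad|\zeta(v)|\le s^a,\qquad|\eta_i|\le s^a .
\]
By \eqref{tz} and the Poisson tail,
\begin{equation}\label{tg}
 \E|\{v\in\eta:\rho(v)\le s,\ v\text{ is not $s$-good}\}|\le C\la\exp(-cs^{d+2}).
\end{equation}

The level of truncation depends on a parameter $t$, which will be of the order of the tilt. We assume
\begin{equation}\label{t}
 \la^{-1/2}\le t\le\min\{t_0,\ \la^{-\alpha/(4+4\alpha)}\},
\end{equation}
where $t_0$ is a small constant. Let $r=2^J$ be the largest power of two with $r^\Gamma\le1/t$, and put $w=(4r+1)^dr^{2a}$. Then $r$ is as large as we wish if $t_0$ is small, and
\begin{equation}\label{scales}
 t\le Cw^{-5},\qquad r^{-\Gamma}\le Ct,\qquad r^d\le\la^\eps,\qquad \log r\asymp\log\la\ \text{ if }\alpha>0 .
\end{equation}
Let $Y_i$ be the sum of $\zeta(v)$ over the $r$-good points of $\eta_i$, and let $G=\sum_iY_i$. Then $|Y_i|\le r^{2a}$, $|G|\le r^a|\eta|$, and $Y_i$ depends only on the cubes within distance $r$ of $i$. Let $\nabla_iG$ be the change in $G$ when $\eta_i$ is replaced by an independent copy.

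\begin{lemm}\label{cumul}
For $1\le k\le2m+2$,
\[
 |\cum_kF|+|\cum_kG|\le C\la,\qquad|\cum_kF-\cum_kG|\le C\la t^{4m+4}.
\]
Moreover, $\sum_i\E(\nabla_iG)^4\le C\la$.
\end{lemm}

\begin{proof}
Let $X_{i,j}$ be the sum of $\zeta(v)$ over the points $v\in\eta_i$ for which $j\ge0$ is the least integer such that $v$ is $2^j$-good. It depends on the cubes within distance $2^j$ of $i$, and $|X_{i,j}|\le2^{2aj}$. By \eqref{tr} and \eqref{tg},
\begin{equation}\label{Xij}
 \sum_i\E|X_{i,j}|^k\le C\la\,2^{j(2ak-q)} .
\end{equation}
With $F_j=\sum_iX_{i,j}$ we have $G=\sum_{j\le J}F_j$ and $F=\sum_jF_j$. The last series converges in $L^k$, because $|F_j|\le2^{aj}|\eta|$ and $\P(F_j\ne0)\le C\la2^{-jq}$.

Fix $j_1,\dots,j_k$ with maximum $j$. The joint cumulant of $X_{i_1,j_1},\dots,X_{i_k,j_k}$ is at most $C\prod_l\|X_{i_l,j_l}\|_k$ in absolute value. It vanishes unless all $i_l$ are within distance $k2^{j+1}$ of $i_1$, since otherwise the variables split into two independent groups. Fix the differences $i_l-i_1$ and apply H\"older's inequality to the sum over $i_1$. By \eqref{Xij},
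\[
 |\cum(F_{j_1},\dots,F_{j_k})|\le C\la\,2^{j(d(k-1)+2a-q/k)} .
\]
There are at most $(j+1)^k$ tuples with maximum $j$. By \eqref{q0}, together they contribute at most $C\la2^{-j(4m+4)\Gamma}$. Summing over all $j$, and over $j>J$, gives the first two bounds.

Resampling $\eta_i$ changes $X_{i',j}$ only if $i'$ is within distance $2^j$ of $i$. Minkowski's inequality and \eqref{Xij} therefore give
\[
 \Bigl(\sum_i\E(\nabla_iG)^4\Bigr)^{1/4}\le C\sum_j2^{jd}\la^{1/4}2^{j(2a-q/4)}\le C\la^{1/4}.\qedhere
\]
\end{proof}

\subsection{The number of discarded points}

A cube of \emph{level} $j\ge0$ is a dyadic cube of side $2^j$. For such a cube $D$, let $N'(D)$ be the number of points $v\in\eta\cap D$ with $\rho(v)>2^j$. It depends only on $\eta$ in the concentric cube of three times the side. The cubes of one level thus fall into $3^d$ classes, within each of which these variables are independent. By H\"older's inequality, for any family $T$ of cubes of one level and any $\vartheta\ge0$,
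\begin{equation}\label{holder}
 \log\E\exp\Bigl(\vartheta\sum_{D\in T}N'(D)\Bigr)\le3^{-d}\sum_{D\in T}\log\E\exp\bigl(3^d\vartheta N'(D)\bigr).
\end{equation}
The next lemma passes through many levels at the price of one factor $2\cdot3^d$. Put $b_d=3^{-d}/(4(2^d+1))$.

\begin{lemm}\label{tree}
Let $k\le k'$, and let $l_k,\dots,l_{k'}>0$ satisfy $\sum_j1/l_j\le b_d$. Suppose that $\P(N'(D)>0)\le e^{-l_j}$ for every cube $D$ of level $j\in[k,k']$, and that $\log\E e^{\vartheta N'(D)}\le l_k/2$ for every cube $D$ of level $k$. Then, for every cube $B$ of level $k'$,
\[
 \E\exp\bigl(\vartheta N'(B)/(2\cdot3^d)\bigr)\le2 .
\]
\end{lemm}

\begin{proof}
Let $S$ be the random set of level $k$ cubes in $B$ that contain a point with $\rho>2^{k'}$. Then $N'(B)\le\sum_{D\in S}N'(D)$. Fix a non-empty value $T$ of $S$, and let $n_j$ be the number of level $j$ cubes that contain a member of $T$. If $S=T$, then $N'(D)>0$ for each of these cubes, and at least $3^{-d}n_j$ of these events are independent. Hence
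\[
 \P(S=T)\le\exp(-3^{-d}M),\qquad M:=\max_jl_jn_j .
\]
We have $l_k|T|\le M$ and $n:=\sum_jn_j\le b_dM$. By the Cauchy--Schwarz inequality and \eqref{holder},
\[
 \E\bigl[e^{\vartheta N'(B)/(2\cdot3^d)};\,S=T\bigr]\le\exp\bigl(3^{-d}l_k|T|/4-3^{-d}M/2\bigr)\le e^{-3^{-d}M/4}\le e^{-(2^d+1)n}.
\]
The set $T$ is determined by the tree of its ancestors, which has $n$ vertices and root $B$. Each vertex selects a subset of its $2^d$ children, so there are at most $2^{2^dn}$ such trees. The non-empty sets $T$ thus contribute at most $\sum_{n\ge1}e^{-n}<1$, and the empty set at most $1$.
\end{proof}

Let $N$ be the number of points of $\eta$ that are not $r$-good.

\begin{lemm}\label{expN}
Let $\theta=cr^{-d}$ if $\alpha=0$ and $\theta=c\theta_\la$ if $\alpha>0$, with $c$ small enough. Then
\[
 \log\E e^{2\theta N}\le C\la t^{4m+4}.
\]
\end{lemm}

\begin{proof}
Let $B$ run through the cubes of level $J$, and let $N''(B)$ count the points of $B$ that have $\rho\le r$ but are not $r$-good. Then $N=\sum_B(N'(B)+N''(B))$, and \eqref{holder} holds for $N''$ too. By Cauchy--Schwarz, \eqref{holder} and \eqref{scales}, it suffices to prove
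\begin{equation}\label{blocks}
 \sum_B\E\bigl(e^{\vartheta N^*(B)}-1\bigr)\le C\la r^{-q/2}
\end{equation}
for $N^*=N'$ and $N^*=N''$, where $\vartheta=4\cdot3^d\theta$.

Let $Z$ be Poisson with mean $\mu$, and let $u\ge\max\{1,e^{2+\vartheta}\mu\}$. Then
\[
 \E[e^{\vartheta Z};\,Z>u]\le\sum_{n>u}(e^{1+\vartheta}\mu/n)^n\le C\mu e^{\vartheta-u}.
\]
As $N^*(B)\le|\eta\cap B|$, it follows that
\begin{equation}\label{crude}
 \E\bigl(e^{\vartheta N^*(B)}-1\bigr)\le e^{\vartheta u}\,\E N^*(B)+C\nu(B)e^{\vartheta-u}\qquad\text{if }u\ge\max\{1,e^{2+\vartheta}\nu(B)\}.
\end{equation}
Recall that $\nu(B)\le Cr^d$ and $\sum_B\nu(B)=\la$.

\emph{The case $\alpha=0$, and (R4).} Here $\vartheta\le r^{-d}$. Take $u=Cr^d$ in \eqref{crude}, and use \eqref{tr} and \eqref{tg}.

From now on $\alpha>0$ and one of (R1)--(R3) holds. Then $\vartheta\le c'\log r$, with $c'$ as small as we wish. For $N''$, take $u=r^{d+1}$ in \eqref{crude}. Since $\vartheta u=o(r^{d+2})$, \eqref{tg} gives \eqref{blocks}. It remains to treat $N'$.

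\emph{Case (R1).} Take $u=r^b$ with $d<b<1/\beta$, and use the second bound in \eqref{tr}.

\emph{Cases (R2) and (R3).} Here $\vartheta\le1$. We first show that
\begin{equation}\label{local}
 \E e^{2\vartheta N'(B)}\le2 .
\end{equation}

Under (R2), choose $k$ with $2^k\asymp(\log\la)^\beta$, so large that \eqref{tr} gives $\P(N'(D)>0)\le e^{-l_j}$ with $l_j=c2^{j/\beta}$ at every level $j\ge k$. Then $k\le J$, $l_k\asymp\log\la$ and $\sum_{j\ge k}1/l_j\le b_d$. For a cube $D$ of level $k$ and $\vartheta'\le1$, comparison with $|\eta\cap D|$ gives $\log\E e^{\vartheta'N'(D)}\le C\vartheta'2^{dk}$. This is at most $l_k/2$ when $\vartheta'$ is a small multiple of $(\log\la)^{1-\beta d}$. Lemma \ref{tree} with $k'=J$ gives \eqref{local}.

Under (R3), put $l_j=L(2^j)/2$. There is a constant $k_0\ge1$ such that at every level $j\ge k_0$,
\[
 \P(N'(D)>0)\le C2^{jd}e^{-L(2^j)}\le e^{-l_j}\qquad\text{and}\qquad 1/l_j\le b_d/4 .
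\]
Define $k_0<k_1<\dots<k_n=J$ by taking $k_{i+1}\le J$ maximal with $\sum_{j=k_i}^{k_{i+1}}1/l_j\le b_d$. Except for the last step, $\sum_{k_i<j\le k_{i+1}}1/l_j\ge b_d/2$. Hence $n\le1+C_d'I_\la$, with $C_d'$ depending only on $d$. The last hypothesis of Lemma \ref{tree} holds at level $k_0$ for a small constant exponent $c$. The conclusion of each application supplies this hypothesis for the next, as $\log2\le l_j/2$. After $n$ applications we have the bound $2$ at level $J$ with exponent $c(2\cdot3^d)^{-n}$. This gives \eqref{local} if $C_d\ge C_d'\log(2\cdot3^d)$.

We now deduce \eqref{blocks}. At most $\la$ cubes $B$ have $\nu(B)>1$. For each of them, \eqref{local} bounds the summand by $(2\,\E N'(B))^{1/2}$. By Cauchy--Schwarz and \eqref{tr}, their total is at most $C\la r^{-q/2}$. For the other cubes, take $u=(q/2)\log r$ in \eqref{crude}.
\end{proof}

For $\tau\ge0$, let $\P_\tau$ be the measure with density $e^{\tau G}/\E e^{\tau G}$ with respect to $\P$, and let $\E_\tau$ be its expectation. Put $U=\bar F-\bar G$.

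\begin{lemm}\label{tilt}
Let $0<\tau\le w^{-4}$, and let $\mathcal E_\tau$ be the event that $|\zeta(v)|\le\theta/(2\tau)$ for all $v\in\eta$. Then
\[
 \E_\tau\bigl[e^{2\tau|U|}-1;\,\mathcal E_\tau\bigr]\le\exp(C\la t^{4m+4})-1 .
\]
Moreover, $\P(\mathcal E_\tau^c)\le C\la\exp(-c(\theta_\la/\tau)^{1/\alpha})$ if $\alpha>0$, and $\P(\mathcal E_\tau^c)=0$ if $\alpha=0$.
\end{lemm}

\begin{proof}
Let $N_i$ count the points of $\eta_i$ that are not $r$-good, and put $V_i=e^{\theta N_i}-1\ge0$. For finite $S\subset\Z^d$, let $G'$ be the sum of the $Y_j$ with $j$ at distance more than $2r$ from $S$. Then $G'$ is independent of $\prod_{i\in S}V_i$, and $|G-G'|\le w|S|$. Consequently,
\[
 \E_\tau\prod_{i\in S}V_i\le e^{2\tau w|S|}\,\E\prod_{i\in S}V_i\le\E\prod_{i\in S}(2V_i).
\]
Sum over $S$ and use $1+2V_i\le(1+V_i)^2$. This gives $\E_\tau e^{\theta N}\le\E e^{2\theta N}$. On $\mathcal E_\tau$ we have $2\tau|U|\le\theta N+2\tau|\E F-\E G|$, so the first claim follows from Lemmas \ref{cumul} and \ref{expN}. The second follows from \eqref{tz} if $\alpha>0$. If $\alpha=0$, then $\theta/\tau\ge cr^{-d}w^4$ exceeds twice the bound on $|\zeta|$.
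\end{proof}

\subsection{Cram\'er's formula for the truncated sum}

Put $z_0=1/(24w)$.

\begin{lemm}\label{analytic}
The function $\Lambda(z)=\log\E e^{z\bar G}$ has an analytic extension to $|z|<z_0$. It satisfies $|\Lambda^{(l)}(z)|\le C\la$ for $|z|\le z_0^2$ and $2\le l\le m+1$.
\end{lemm}

\begin{proof}
Join two sites of $\Z^d$ if their distance is at most $2r$. Closed neighborhoods then have $g=(4r+1)^d$ elements. For $|z|<z_0$, the variables $W_i=e^{zY_i}-1$ satisfy $|W_i|\le1/(12g)$ and $\sum_i\E|W_i|\le\la$. For finite $S$, put $Z_S=\E\prod_{i\in S}(1+W_i)$. We show by induction on $|S|$ that $Z_S\ne0$ and
\begin{equation}\label{dob}
 |Z_S/Z_{S\setminus\{i\}}-1|\le4\,\E|W_i|\le1/(3g)\qquad(i\in S).
\end{equation}
Expand the product, and group the terms by the connected component $T$ of $i$. With $T^+$ the closed neighborhood of $T$, independence gives
\[
 Z_S-Z_{S\setminus\{i\}}=\sum_{i\in T\subset S,\ T\text{ connected}}\E\Bigl[\prod_{j\in T}W_j\Bigr]Z_{S\setminus T^+}.
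\]
By induction, $|Z_{S\setminus T^+}/Z_{S\setminus\{i\}}|\le(1-1/(3g))^{-g|T|}\le2^{|T|}$. At most $(eg)^{n-1}$ connected sets of size $n$ contain $i$ \cite[Lemma 2.1]{BCKL}. The left-hand side of \eqref{dob} is thus at most $2\,\E|W_i|\sum_{n\ge1}(e/6)^{n-1}\le4\,\E|W_i|$, as claimed.

It follows that $Z_S$ has an analytic logarithm bounded by $8\la$. Let $S\uparrow\Z^d$. Dominated convergence and Montel's theorem show that $\Lambda$ is analytic and bounded by $C\la$ on $|z|<z_0$. By Cauchy's estimate, $|\cum_kG|\le C\la\,k!\,z_0^{-k}$. In the series
\[
 \Lambda^{(l)}(z)=\sum_{k\ge l}\frac{\cum_kG}{(k-l)!}\,z^{k-l},\qquad|z|\le z_0^2,
\]
we bound the terms with $k\le2l$ by Lemma \ref{cumul}. The others sum to at most $C\la\sum_{k>2l}k^lz_0^{k-2l}\le C\la$.
\end{proof}

For the rest of this subsection, assume that $\sigma^2\ge c\la$. By Lemmas \ref{cumul} and \ref{analytic}, $\Lambda''\asymp\la$ on $[0,2w^{-4}]$.

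\begin{lemm}\label{BE}
For $0\le\tau\le w^{-4}$,
\[
 \sup_u\Bigl|\P_\tau\bigl(\bar G-\Lambda'(\tau)\le u\sqrt{\Lambda''(\tau)}\bigr)-\Phi(u)\Bigr|\le C\la^{-1/2}.
\]
\end{lemm}

\begin{proof}
Let $\phi(s)$ be the characteristic function of $\bar G-\Lambda'(\tau)$ under $\P_\tau$. Taylor's formula and Lemma \ref{analytic} give
\begin{equation}\label{small}
 |\phi(s)-e^{-\Lambda''(\tau)s^2/2}|\le C\la|s|^3e^{-c\la s^2}\qquad(|s|\le z_0^2/2).
\end{equation}
By the Efron--Stein inequality, $\sum_i\E(\nabla_iG)^2\ge2\Var G\ge c\la$. Combine this with $1-\cos u\ge u^2/2-u^4/24$ and Lemma \ref{cumul}. We find a constant $s_0>0$, independent of $r$, such that
\[
 \sum_i\E[1-\cos(s\nabla_iG)]\ge c\la s^2\qquad(|s|\le s_0).
\]
Fix $s$ with $z_0^2/2\le|s|\le s_0$. There is then a finite subset $I$ of one coset of $(4r+1)\Z^d$ with
\[
 \sum_{i\in I}\E[1-\cos(s\nabla_iG)]\ge c\la s^2(4r+1)^{-d}\ge c\la w^{-5}.
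\]

Let $\mathcal G$ be generated by the $\eta_j$ with $j\notin I$. For $i\in I$, let $S_i$ be the sum of the $Y_j$ within distance $r$ of $i$, and put $u_i=\E[1-\cos(s\nabla_iG)\mid\mathcal G]$. Both depend only on the cubes within distance $2r$ of $i$, and these sets of cubes are disjoint. So the $u_i$ are independent under $\P$. Also, $G-\sum_{i\in I}S_i$ is $\mathcal G$-measurable.

Under $\P_\tau$ and given $\mathcal G$, the $\eta_i$ with $i\in I$ are therefore independent. Each has a density proportional to $e^{\tau S_i}$ with respect to its original law, and this density is at least $e^{-2\tau w}\ge1/2$. Expressing the squared modulus through two conditionally independent copies, we obtain
\[
 1-|\E_\tau[e^{\mathrm isS_i}\mid\mathcal G]|^2\ge u_i/4 .
\]
By Cauchy--Schwarz and $\E e^{\tau\bar G}\ge1$,
\[
 |\phi(s)|\le\E_\tau\prod_{i\in I}(1-u_i/4)^{1/2}\le e^{\Lambda(2\tau)/2}\prod_{i\in I}(1-\E u_i/4)^{1/2}\le\exp(C\la w^{-8}-c\la w^{-5}).
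\]
This is at most $e^{-c\sqrt\la}$, since $w$ is large and $w^{-5}\ge ct\ge c\la^{-1/2}$. Together with \eqref{small}, Esseen's smoothing inequality on $[-s_0,s_0]$ gives the claim.
\end{proof}

Fix a constant $C_1$. For $0\le x\le C_1\la t$, the equation $\Lambda'(\tau_x)=x$ has a solution $\tau_x\asymp x/\la$, which lies in $[0,w^{-4}/2]$ by \eqref{scales}. Put
\[
 \Lambda^*(x)=x\tau_x-\Lambda(\tau_x),\qquad\Psi(x)=\log(1-\Phi(x/\sigma))+p_m(x/\sigma).
\]

\begin{lemm}\label{cramerG}
For $-\sqrt\la\le x\le C_1\la t$,
\[
 \log\P(\bar G\ge x)=\Psi(x)+O(t+\la t^{m+1})\qquad\text{and}\qquad|\Psi'(x)|\le Ct .
\]
If $x\ge0$, then also $\P(\bar G\ge x)\ge c\,e^{-\Lambda^*(x)}/(t\sqrt\la)$.
\end{lemm}

\begin{proof}
The function $\psi=\Lambda/\la$ has bounded derivatives up to order $m+1$, and $\psi''\ge c$. So its Legendre transform $\psi^*$ has bounded derivatives up to order $m+1$ on $[0,C_1t]$. The Taylor coefficients of $\psi^*$ at zero, up to order $m$, are polynomials in $1/\psi''(0)$ and $\psi^{(k)}(0)=\cum_kG/\la$, $3\le k\le m$. By Lemma \ref{cumul}, replacing $G$ by $F$ changes them by $O(t^{4m+4})$. As $\Lambda^*(x)=\la\psi^*(x/\la)$, we obtain
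\begin{equation}\label{legendre}
 \Lambda^*(x)=\frac{x^2}{2\sigma^2}-p_m(x/\sigma)+O(\la t^{m+1})\qquad(x\ge0).
\end{equation}
We also see that $p_m(x/\sigma)=\la\sum_{k=3}^mb_k(x/\la)^k$ with bounded $b_k$. This gives the bound on $\Psi'$. For $-\sqrt\la\le x\le0$ it gives $p_m(x/\sigma)=O(\la^{-1/2})$, and the first claim follows from Lemma \ref{BE} with $\tau=0$.

Let $x\ge0$, and put
\[
 \mathcal M(u)=e^{u^2/2}(1-\Phi(u))=\int_0^\infty e^{-us}\,\Phi'(s)\,\dl s .
\]
For $u\ge0$ we have $\mathcal M(u)\asymp(1+u)^{-1}$ and $|\mathcal M'(u)|\le C(1+u)^{-2}$. By Lemma \ref{BE} and integration by parts,
\[
 \P(\bar G\ge x)=e^{-\Lambda^*(x)}\,\E_{\tau_x}\bigl[e^{-\tau_x(\bar G-x)};\,\bar G\ge x\bigr]
 =e^{-\Lambda^*(x)}\Bigl(\mathcal M\bigl(\tau_x\sqrt{\Lambda''(\tau_x)}\bigr)+O(\la^{-1/2})\Bigr).
\]
Now $\tau_x\sqrt{\Lambda''(\tau_x)}=(x/\sigma)(1+O(t))$ and $1+x/\sigma\le Ct\sqrt\la$. Hence
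\[
 \P(\bar G\ge x)=e^{-\Lambda^*(x)}\mathcal M(x/\sigma)(1+O(t)).
\]
Together with \eqref{legendre}, this proves the remaining claims.
\end{proof}

\subsection{Proof of the bounds on deviation probabilities (Theorem \ref{main})}

Replacing $f$ by $-f$, it is enough to consider upper tails.

\medskip\noindent\emph{Part $(1)$.} Let $0\le y\le c_1\Delta_\la$ and $t=(1+y)/\sqrt\la$. Then \eqref{t} holds if $c_1$ is small and $\la$ is large. Put $x_0=y\sigma$ and $h=1+\la t^m\le2\la t^2$. For small $t_0$ we have $-\sqrt\la\le x_0-h$ and $x_0+h\le C_1\la t$, with a suitable $C_1$. We claim that for $x\in\{x_0,x_0+h\}$,
\begin{equation}\label{Pi}
 \P\bigl(|U|>h,\ \bar G+|U|\ge x\bigr)\le Ct\,\P(\bar G\ge x).
\end{equation}

Take $\tau=\tau_x+\la^{-1/2}$. Then $\tau\asymp t$ and $\Lambda(\tau)-\tau x\le-\Lambda^*(x)+C$. On the event in \eqref{Pi},
\[
 1\le e^{\tau(\bar G-x)}e^{\tau|U|}\le e^{\tau(\bar G-x)}\,\frac{e^{2\tau|U|}-1}{2\sinh(\tau h)} .
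\]
By Lemma \ref{tilt}, the part of this event inside $\mathcal E_\tau$ has probability at most
\[
 Ce^{-\Lambda^*(x)}\,\frac{\exp(C\la t^{4m+4})-1}{\sinh(cth)} .
\]
The fraction is $O(\la^{-1/2})$. Indeed, if $\la t^{m+1}\le\sqrt\la$, then $\la t^{4m+4}\le\la^{-1}$, while $th\ge\la^{-1/2}$. Otherwise $th>\sqrt\la$ and $C\la t^{4m+4}\le cth/2$, so the fraction is at most $Ce^{-c\sqrt\la/2}$. By the last assertion of Lemma \ref{cramerG}, this part of the event has probability at most $Ct\,\P(\bar G\ge x)$.

The event $\mathcal E_\tau^c$ is null if $\alpha=0$. If $\alpha>0$, then $\theta_\la/t=\Delta_\la^{1+2\alpha}/(1+y)\ge\Delta_\la^{2\alpha}/(2c_1)$, and $\Delta_\la$ exceeds a positive power of $\la$. For small $c_1$, Lemmas \ref{tilt} and \ref{cramerG} give
\[
 \P(\mathcal E_\tau^c)\le e^{-\Delta_\la^2},\qquad\P(\bar G\ge x)\ge e^{-C(1+y)^2}\ge e^{-\Delta_\la^2/2}.
\]
This proves \eqref{Pi}.

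Since $\bar F=\bar G+U$, the two cases of \eqref{Pi} yield
\[
 (1-Ct)\,\P(\bar G\ge x_0+h)\le\P(\bar F\ge x_0)\le(1+Ct)\,\P(\bar G\ge x_0-h).
\]
By Lemma \ref{cramerG}, the logarithms of both bounds equal $\Psi(x_0)+O(t+\la t^{m+1}+th)$. As $th=t+\la t^{m+1}$, this is \eqref{cramer}.

\medskip\noindent\emph{Part $(2)$.} Let $H$ be the minimum in \eqref{conc}. Cantelli's inequality gives $\P(\bar F\ge x)\le1/(1+H)$, which suffices when $H$ is bounded. It is therefore enough to prove the bound $Ce^{-cH}$ for $H\ge1$. In that case $x\ge\la^{1/3}$.

Take $\tau=c_2H/x$ with $c_2$ small, and $t=\max\{\tau,\la^{-1/2}\}$. Since $\tau\le c_2\theta_\la^{1/(1+\alpha)}x^{-\alpha/(1+\alpha)}$, condition \eqref{t} holds. By Lemmas \ref{cumul} and \ref{analytic}, $\Lambda(\tau)\le\sigma^2\tau^2/2+C\la t^3$. By Markov's inequality and Lemma \ref{tilt},
\[
 \P(\bar F\ge x,\ \mathcal E_\tau)\le\exp\bigl(-\tau x+\sigma^2\tau^2/2+C\la\tau^3+C\bigr).
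\]
Here $\tau x=c_2H$, $\sigma^2\tau^2\le c_2^2H$ and $\la\tau^3\le c_2^3H$. So the right-hand side is at most $Ce^{-c_2H/2}$. Finally, if $\alpha>0$, then $\theta_\la/\tau\ge(\theta_\la x)^{\alpha/(1+\alpha)}$ and $\theta_\la x\ge\la^{1/12}$. Hence
\[
 \P(\mathcal E_\tau^c)\le C\la\exp\bigl(-c(\theta_\la x)^{1/(1+\alpha)}\bigr)\le Ce^{-cH}.
\]
This completes the proof.\qed

\subsection{Proof of moderate deviations (Theorem \ref{mdp})}

For every bounded measurable $f$ and every $u>0$,
\begin{equation}\label{limit}
 \lim_{\la\to\infty}a_\la^{-2}\log\P\bigl(\langle f,\bar\mu_\la\rangle\ge ua_\la\sqrt\la\bigr)=-\frac{u^2}{2\sigma^2[f]} .
\end{equation}
If $\sigma[f]>0$, this follows from \eqref{cramer} with $m=2$, also for $u=0$, because $a_\la=o(\sqrt\la)$. If $\sigma[f]=0$, put $x=ua_\la\sqrt\la$ in \eqref{conc}. Each of the three terms, divided by $a_\la^2$, tends to infinity. By continuity in $u$, the same limits hold with strict inequality. In \cite[Section 3.4]{ERS} it is shown that these limits, with $\sigma^2[f]$ of the form \eqref{var}, imply both large deviation principles. That deduction uses no other property of $\mu_\la$ or $a_\la$.\qed

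\subsection{Proof of optimality (Theorem \ref{sharp})}

After dilation, $\eta$ has unit intensity on $W=[0,\la^{1/d}]^d$. In each example we check that $\sigma^2\ge c\la$; the bound $\sigma^2\le C\la$ follows from Lemma \ref{cumul} or is checked directly. Put
\[
 x=K\Delta_\la\sigma,\qquad H=C_2(\theta_\la x)^{1/(1+\alpha)}\asymp K^{1/(1+\alpha)}\Delta_\la^2,
\]
where $C_2$ is a large constant independent of $K$. Then $H^{1+\alpha}/\theta_\la$ is a large multiple of $x$, and
\[
 H=\la^{1/(1+2\alpha)+o(1)},\qquad x=\la^{(1+\alpha)/(1+2\alpha)+o(1)} .
\]
By Chebyshev's inequality, $\P(\bar F<-x)\to0$. We must show that $\P(\bar F\ge x)\ge e^{-CH}$.

\medskip\noindent\emph{Part $(1)$, $\beta d<1$: a crowded cell.} Let $\xi(v,\X)=(n\log(1+n))^\alpha$, where $n=|\X\cap B_1(v)|$. The radius is $1$. For Poisson $n$, the variable $n\log(1+n)$ has an exponential moment, so $\MGI(\alpha)$ holds. Adding a point lowers no score and raises $F$ by at least $(\log2)^\alpha$. The first term of the chaos expansion of the variance \cite[Chapter 18]{LP} then gives $\sigma^2\ge c\la$.

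Let $B\subset W$ be a cube of diameter one. With probability at least $e^{-1}-o(1)$, $B$ is empty and $\bar F\ge-x$. So $F(\eta\setminus B)\ge\E F-x$ with at least this probability. Independently, $B$ contains exactly $k=\lceil H/\log\la\rceil$ points with probability at least $e^{-Ck\log k}\ge e^{-CH}$. These points add at least $k(k\log k)^\alpha\ge cH^{1+\alpha}/\log\la\ge2x$ to $F$.

\medskip\noindent\emph{Part $(1)$, $\beta d\ge1$: a large hole.} Let the marks be uniform on $[0,1]$. Fix $b$ with $1/(1+2\alpha)<b<1$, and let $A_n=[2^n,2^n+2^{bn}]^d$ for $n\in\N$. Put $\delta(v)=n^{1-\beta d}/2$ on $A_n$ and $\delta(v)=1/2$ elsewhere. Let $D(v)$ be the distance from $v$ to the nearest point with mark at most $\delta(v)$. The score of $v$ is $(\delta(v)D(v)^d)^\alpha$ if its own mark exceeds $1/2$ and $D(v)<\infty$. Otherwise it is zero.

Then $R=\min\{D(v),\diam W\}$ is a radius of stabilization, and $\P(R>s)\le\exp(-c\delta(v)s^d)$. This gives $\MGI(\alpha)$ for the score, and (R3) if $\beta d=1$. It also gives $\MGI(\beta)$ for the radius, because
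\[
 \frac1\la\int_W\E R^k\,\dl v\le C^k(k!)^{1/d}\Bigl(1+\sum_{n\ge1}2^{-(1-b)dn}n^{k(\beta-1/d)}\Bigr)\le C^k(k!)^\beta .
\]
Conditioning on the points with marks at most $1/2$ makes $F$ a linear statistic of the remaining points. Hence $\sigma^2\ge\frac12\int_W\P(1\le\delta(v)D(v)^d<\infty)\,\dl v\ge c\la$.

Choose $n$ with $2^{n+1}\le\la^{1/d}<2^{n+2}$. Then $A_n\subset W$ has volume of order $\la^b$, and on it $\delta$ equals a constant $\delta_n\asymp\theta_\la$. Let $B\subset A_n$ be a cube of volume $H/\delta_n=o(x)$. With probability $e^{-H}$, $B$ contains no point with mark at most $\delta_n$. Given this event, $\eta$ has the law of the process $\eta^-$ obtained by deleting all such points of $B$.

With probability tending to one, the following all hold.
\begin{itemize}
\item Some point outside $B$ has mark at most $\min_W\delta$, so the deletion lowers no score.
\item We have $F(\eta)\ge\E F-x$, and the scores of $\eta$ in $B$ sum to at most $x$. The latter follows from Markov's inequality.
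\item The concentric cube of half the side of $B$ contains at least $cH/\delta_n$ points with marks above $1/2$.
\end{itemize}
Each of these last points has score at least $cH^\alpha$ in $\eta^-$. Therefore
\[
 F(\eta^-)\ge\E F-2x+cH^{1+\alpha}/\theta_\la\ge\E F+x .
\]

\medskip\noindent\emph{Part $(2)$: merging clusters.} Write $L_k=L(2^k)$ and fix $0<\omega<\alpha/(1+2\alpha)$. We define levels $k_0<k_1<\cdots$, starting from a large constant $k_0$. The dyadic cubes of level $k_l$ form \emph{generation} $l$. A cube of generation $0$ is \emph{live} if it contains exactly one point. A cube of generation $l\ge1$ is live if exactly two of its subcubes of generation $l-1$ are live. A live cube of generation $l$ carries a \emph{cluster} of $2^l$ points: its only point if $l=0$, and otherwise the union of the clusters of its two live subcubes.

Write the probability of being live as $\pi_l=2^{dk_l}e^{-\ell_l}$, so that $\ell_0=2^{dk_0}$, and choose
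\[
 k_l=\max\{k:L_k\le\omega^2\ell_{l-1}/8\}.
\]
The expected number of live subcubes of a generation $l$ cube is $\pi=2^{dk_l}e^{-\ell_{l-1}}$. It is at most $1/2$, since $dk_l\log2\le L_{k_l}\le\ell_{l-1}/32$. The binomial formula then gives $\pi^2/8\le\pi_l\le\pi^2/2$, and hence
\begin{equation}\label{ell}
 \tfrac32\ell_{l-1}\le\ell_l\le2\ell_{l-1}-k_l/2 .
\end{equation}
As $L_{k+1}\le(1+1/k)^2L_k$ for large $k$, the levels do increase strictly. By the Mecke formula and symmetry, a point added at any location belongs to a cluster of generation $l$ with probability $2^le^{-\ell_l}$. By \eqref{ell}, $4^le^{-\ell_l}\le e^{-\ell_l/2}$.

Let $\la=2^{dj}$, and define $n$ by $k_n\le\omega j<k_{n+1}$. Give the points standard exponential marks, and let $Z$ be the mark of the point nearest to the origin. Let the score be $1+Z^\alpha$ on the clusters of generation $n$, and $1$ elsewhere. For other values of $\la$, let all scores be $1$. Clearly $\MGI(\alpha)$ holds.

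A point in no cluster has radius $\sqrt d\,2^{k_0}$. A point whose last cluster has generation $l<n$ has radius $\sqrt d\,2^{k_{l+1}}$. A point in a cluster of generation $n$ has radius $\diam W$. Assumption (R3) follows, because
\[
 L(\sqrt d\,2^{k_{l+1}})\le4L_{k_{l+1}}\le\ell_l/2,\qquad L(\diam W)\le L_{2j}\le4\omega^{-2}L_{k_{n+1}}\le\ell_n/2 .
\]
If $S$ is the number of live cubes of generation $n$, then $F=|\eta|+Z^\alpha2^nS$. Since $e^{-\ell_n/2}\le e^{-L_{2j}}\le\la^{-2}$, the second term tends to zero in $L^2$. So $\E F=\la+o(1)$ and $\sigma^2\sim\la$.

We next bound the cost $\ell_n2^{-n}$ per point. For $l\ge2$ and $k_{l-1}<k\le k_l$ we have $L_k>\omega^2\ell_{l-2}/8\ge\omega^2\ell_{l-1}/16$. Thus
\[
 \sum_{k_{l-1}<k\le k_l}\frac1{L_k}\le\frac{16\,k_l}{\omega^2\ell_{l-1}}\le C .
\]
Also $\sum_{\omega j<k\le dj}1/L_k\le C$. With $c_0=\omega^2/64$, \eqref{ell} now gives
\[
 \ell_n2^{-n}\le\ell_0\exp\Bigl(-\sum_{l=1}^n\frac{k_l}{4\ell_{l-1}}\Bigr)\le Ce^{-c_0I_\la}=C\theta_\la .
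\]

Finally, fix $\lceil H/\ell_n\rceil$ cubes of generation $n$. Their total volume is at most $H\la^\omega=o(x)$, and $\ell_n\le2\ell_{n-1}\le CL_{k_n+1}\le Cj^2=o(H)$. With probability at least $e^{-3H}$, all these cubes are live, $Z\ge H$, and at least $\la-x$ points lie outside them. On this event,
\[
 F\ge\la-x+H^{1+\alpha}2^n/\ell_n\ge\la-x+cH^{1+\alpha}/\theta_\la\ge\E F+x .
\]
This completes the proof.\qed

\end{document}
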